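\documentclass[journal, onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,bm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CE}{C_{\text{E}}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}

\begin{document}

\title{Entanglement and the Lov\'asz Bound for Long Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lov\'asz's upper bound on the Shannon capacity of a cycle of odd length $q$ is below $q/2$ by an amount of order $1/q$. The best known codes, with or without entanglement, miss $q/2$ by an amount of order at least $1/\log q$. We show that, with unlimited entanglement in the commuting operator model, there are zero-error codes which miss it by only $O(q^{-1/4}\log^{3/2}q)$. For the assisted capacity, the distance from $q/2$ is thus polynomially small, as it is in Lov\'asz's bound. The result has a constant composition form, in which the codes approach Marton's function and the rate where the sphere packing bound diverges. The proof uses a fermionic representation of the powers of the cycle, in which the failures of orthogonality due to different channel uses nearly anticommute. These failures can then be cancelled exactly at a vanishing cost.
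\end{abstract}

\section{Introduction}

The sphere packing bound for classical-quantum channels contains the Lov\'asz bound \cite{lovasz} on the zero-error capacity \cite{dalai}. Dalai and Winter \cite{dalai-winter} proved the same statement for codes of a given composition: the rate $R_\infty(P)$ at which their bound diverges, minimized over the channels with a given confusability graph, is Marton's function $\vartheta(G,P)$ \cite{marton}. These are converse results, and they leave open how closely codes can approach them.

The classical test for this question is the cycle $C_q$ of odd length $q$. Its Shannon capacity $\Theta(C_q)$ is unknown for every $q\geq 7$, and the best upper bound is still
\begin{equation}
\Theta(C_q)\leq \frac{q\cos(\pi/q)}{1+\cos(\pi/q)}=\frac q2-\frac{\pi^2}{8q}+O(q^{-3}).
\label{eq:lovasz}
\end{equation}
For $q=2^d+1$, Baumert et al.\ \cite{baumert} proved that $\Theta(C_q)\geq q^{1-1/d}$, which is about $q/2-1/(2\log_2 q)$. Bohman \cite{bohman} showed that $q/2-\Theta(C_q)\to0$ along all odd $q$, and Buys, Polak and Zuiddam \cite{bpz} extended his theorem to fraction graphs by means of lattice packings. Several short cycles have recently received better codes \cite{itty,bpz-lean}. To our knowledge, however, no construction leaves a gap of smaller order than $1/\log q$ as $q$ grows.

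Lov\'asz's bound remains valid when the sender and the receiver share entanglement \cite{beigi,dsw}. Entanglement can increase the number of zero-error messages \cite{clmw} and the capacity \cite{lmmor,briet}, although it does not always attain the bound \cite{smaller}. We know of no assisted code for odd cycles that improves on the unassisted ones.

Here we construct assisted codes for which the gap is $O(q^{-1/4}\log^{3/2}q)$. We first give an achievability counterpart of the formula of \cite{dalai-winter} for Marton's function, with the max-relative entropy in place of the R\'enyi divergence of order zero. We then evaluate it on blocks of $n\asymp q$ channel uses. The familiar one-qubit strategy for the odd cycle \cite{chtw} violates orthogonality by about $1/q$ in each use, and these violations add up to $n/q$. Our main step is a representation in which they add up to only $\sqrt n/q$.

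The result has three limitations. It gives no new bound on the unassisted capacity, and so it does not prove that entanglement increases the capacity of a cycle. It does not determine the exponent of the gap, which we only place between $1/4$ and $1$. Finally, our fixed-length codes use an infinite chain of entangled systems. With finite dimensional entanglement we obtain the same rates, still with zero error, in terms of expected length.

\section{Definitions}

Let $G$ be the confusability graph of a classical or classical-quantum channel with input alphabet $\mathcal X$. Two letters are \emph{confusable} if they are equal or adjacent, and two words are confusable if their letters are confusable in every position. In the strong power $G^n$, distinct confusable words are adjacent. The vertices of $C_q$ are the elements of $\Z_q$, so that $\bx$ and $\bx'$ are adjacent in $C_q^n$ when $\bx'-\bx$ is a non-zero vector $\bz\in\{0,\pm1\}^n$. We write $|\bz|$ for the size of the support of $\bz$. Logarithms are natural.

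The receiver's share of the entanglement is described by a unital $C^*$-algebra $\mathcal B$ with a state $\varphi$. Two positive functionals on $\mathcal B$ are \emph{orthogonal} if their support projections in the enveloping von Neumann algebra are orthogonal. An \emph{assisted code} with $M$ messages and length $n$ is a family of positive functionals $\varphi_m^{\bx}$, with $1\leq m\leq M$ and $\bx\in\mathcal X^n$, such that
\begin{equation}
\sum_{\bx}\varphi_m^{\bx}=\varphi\quad\text{for all }m,\qquad
\varphi_m^{\bx}\perp\varphi_{m'}^{\bx'}\quad\text{if $m\neq m'$ and $\bx,\bx'$ are confusable}.
\label{eq:code}
\end{equation}
For a matrix algebra $\mathcal B$, these are the conditions of \cite{clmw}. In general they describe the commuting operator model. Indeed, let $(\pi,\psi)$ be the GNS representation of $\varphi$. There are unique positive operators $A_m^{\bx}$ in the commutant of $\pi(\mathcal B)$ such that $\varphi_m^{\bx}(b)=\bra\psi A_m^{\bx}\pi(b)\ket\psi$, and they satisfy $\sum_{\bx}A_m^{\bx}=\one$. The sender performs the measurement associated with her message and transmits its outcome. By \eqref{eq:code}, the joint states of the channel output and of $\mathcal B$ are orthogonal for different messages, so the receiver never errs.

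The \emph{codewords} are the words $\bx$ with $\varphi_m^{\bx}\neq0$ for some $m$. We let $\CE(G)$ be the supremum of the asymptotic rates $\limsup\frac1n\log M$ of sequences of assisted codes. We define $\CE(G,P)$ in the same way, requiring that the compositions of the codewords tend uniformly to $P$. The assisted analog of the Shannon capacity is $\Theta_{\text E}(G)=e^{\CE(G)}$.

As in \cite{dalai-winter}, the Lov\'asz function $\vartheta(G)$ and Marton's function are taken in logarithmic form. Thus
\begin{equation}
\vartheta(G,P)=\min_{\{u_x\},f}\sum_xP(x)\log\frac1{|\braket{f}{u_x}|^2},
\end{equation}
where $f$ and the $u_x$ are unit vectors, and $u_x\perp u_{x'}$ whenever $x$ and $x'$ are not confusable.

\section{Constant Composition Codes for Odd Cycles}

The purpose of this paper is to prove the following bound.

\begin{theorem}
\label{th:main}
There is a constant $c$ such that, for every odd $q\geq5$ and every distribution $P$ on $\Z_q$,
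\begin{equation}
\CE(C_q,P)\geq H(P)-\log2-c\,q^{-5/4}\log^{3/2}q.
\label{eq:main}
\end{equation}
\end{theorem}
\begin{IEEEproof}
For $q>1300$, combine Theorems \ref{th:coding} and \ref{th:representation} below. For smaller $q$, the right hand side is negative if $c$ is large enough.
\end{IEEEproof}

Take $P$ uniform. Together with the converse recalled in Theorem \ref{th:converse}, this gives
\begin{equation}
\frac{\pi^2}{8q}-O(q^{-3})\;\leq\;\frac q2-\Theta_{\text E}(C_q)\;\leq\;\frac c2\,\frac{\log^{3/2}q}{q^{1/4}}.
\label{eq:gap}
\end{equation}
There is a consequence for the unassisted problem. If the logarithmic gap of the known constructions is the true one, then entanglement increases the capacity of all long odd cycles. In that case, no converse argument that also applies to assisted codes can prove that gap.

To compare \eqref{eq:main} with the sphere packing bound, suppose that $P(x)=(Q(x)+Q(x+1))/2$ for some distribution $Q$. By \cite[Th.~2]{dalai-winter},
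\begin{equation}
\vartheta(G,P)=\inf_{\{U_x\},F}\sum_xP(x)\log\frac1{\Tr(U_xF)},
\label{eq:dw}
\end{equation}
where $F$ is a density operator and the projectors $U_x$ are orthogonal for non-confusable letters. The typewriter channel has $U_x=\proj x+\proj{x+1}$, and the diagonal state $F$ with entries $Q(x)$ gives the value $H(P)-\log2$. Hence
\begin{equation*}
H(P)-\log2-c\,q^{-5/4}\log^{3/2}q\leq\CE(C_q,P)\leq\vartheta(C_q,P)\leq R_\infty(P)\leq H(P)-\log2,
\end{equation*}
where $R_\infty(P)$ refers to the typewriter channel. For all these compositions, the assisted capacity, Marton's function and the sphere packing rate therefore agree to within $q^{-5/4+o(1)}$.

\section{Connections with Marton's Function}

We first check that Marton's function is an upper bound in our model. The argument is a weighted version of those of \cite{beigi,dsw}.

\begin{theorem}
\label{th:converse}
For every $G$ and $P$, we have $\CE(G,P)\leq\vartheta(G,P)$ and $\CE(G)\leq\vartheta(G)$.
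\end{theorem}
\begin{IEEEproof}
Take $\{u_x\}$ and $f$ with $\braket f{u_x}\geq0$. We may assume that these numbers are positive, at an arbitrarily small cost. To do so, replace $u_x$ by $\sqrt{1-t}\,u_x\oplus\sqrt t\ket x$ and $f$ by $\sqrt{1-t}\,f\oplus\sqrt{t/|\mathcal X|}\sum_x\ket x$ for a small $t>0$. Put $\tilde u_{\bx}=\bigotimes_iu_{x_i}/\braket f{u_{x_i}}$ and
\begin{equation*}
\Phi_m=\sum_{\bx}A_m^{\bx}\psi\otimes\tilde u_{\bx}.
\end{equation*}
The vector $A_m^{\bx}\psi$ lies in the range of the support projection of $\varphi_m^{\bx}$. By \eqref{eq:code}, the $\Phi_m$ are thus pairwise orthogonal. Each of them has inner product $1$ with $\psi\otimes f^{\otimes n}$. Moreover, $\sum_{\bx}A_m^{\bx}\otimes\tilde u_{\bx}$ is the compression of $\bigoplus_{\bx}\one\otimes\tilde u_{\bx}$ by the isometry with components $(A_m^{\bx})^{1/2}$. Hence $\|\Phi_m\|\leq\max\|\tilde u_{\bx}\|$, the maximum being over the codewords. Bessel's inequality gives $M\leq\max\|\tilde u_{\bx}\|^2$, and both statements follow.
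\end{IEEEproof}

For the opposite direction, define
\begin{equation}
\kappa(G,P)=\inf\sum_xP(x)\log\lambda_x.
\end{equation}
The infimum is over finite dimensional density operators $S_x$, $F$ and numbers $\lambda_x$ such that
\begin{equation}
S_x\leq\lambda_xF\quad\text{for all }x,\qquad S_xS_{x'}=0\quad\text{for all \emph{adjacent} }x,x'.
\label{eq:rep}
\end{equation}
The least admissible $\log\lambda_x$ is the max-relative entropy of $S_x$ with respect to $F$ \cite{datta}. If we used the divergence of order zero instead, then by \eqref{eq:dw} we would obtain Marton's function of the complement of $G$, which equals $H(P)-\vartheta(G,P)$ \cite{marton}. Theorem \ref{th:converse} and the next result thus have the same form, with two different divergences.

\begin{theorem}
\label{th:coding}
If $G$ is not complete, then for every $P$ and every $n$,
\begin{equation*}
\CE(G,P)\geq H(P)-\frac1n\kappa(G^n,P^n).
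\end{equation*}
\end{theorem}

The proof goes through colorings, as in \cite{briet}. An \emph{assisted coloring} of a graph with $L$ colors consists of a state $\varphi$ and positive functionals $\varphi_x^c$, $1\leq c\leq L$. We require that $\sum_c\varphi_x^c=\varphi$ for each vertex $x$, and that $\varphi_x^c\perp\varphi_{x'}^c$ for adjacent $x,x'$.

\begin{lemma}
\label{lem:coloring}
If a graph with $N$ vertices satisfies \eqref{eq:rep} with $\lambda_x=\lambda$ for all $x$, then it has an assisted coloring with at most $2\lambda\log(2N^3)+6$ colors. The algebra can be taken to be a countable tensor product of matrix algebras.
\end{lemma}
\begin{IEEEproof}
The construction is given in Appendix \ref{app:coloring}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:coding}]
Fix a solution of \eqref{eq:rep} for $G^n$, and let $\bar\kappa=\sum_{\bx}P^n(\bx)\log\lambda_{\bx}$. We may assume $\bar\kappa<nH(P)$. Let $\mathcal T\subseteq(\mathcal X^n)^t$ be a type class whose type tends to $P^n$ as $t\to\infty$. Its size is $N=e^{t(nH(P)+o(1))}$. Tensor products of the given states satisfy \eqref{eq:rep} on the subgraph induced by $\mathcal T$, with $\lambda=e^{t(\bar\kappa+o(1))}$. By Lemma \ref{lem:coloring}, this subgraph has an assisted coloring with $L=e^{t(\bar\kappa+o(1))}$ colors.

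Put $M_0=\lfloor N/L\rfloor$ and fix an injection $\xi$ from $\{1,\ldots,M_0\}\times\{1,\ldots,L\}$ into $\mathcal T$. We transmit $t$ words of $\mathcal T$, each of which carries the color of the previous one. Given a message $(m_1,\ldots,m_t)$ and colors $c_1,\ldots,c_t$, let $c_0=1$ and $\bx_j=\xi(m_j,c_{j-1})$. The codeword consists of $\bx_1,\ldots,\bx_t$, followed by $c_t$ written in binary with two non-confusable letters. Its functional is $\bigotimes_j\varphi_{\bx_j}^{c_j}$. Summing over $c_t,c_{t-1},\ldots,c_1$, in this order, gives $\varphi^{\otimes t}$.

Consider confusable codewords of two different messages, and let $j$ be the last index with $\bx_j\neq\bx_j'$. Then $c_j=c_j'$, because either $\bx_{j+1}=\bx'_{j+1}$, or $j=t$ and the two suffixes coincide. Since $\bx_j$ and $\bx_j'$ are adjacent, the $j$-th factors of the two functionals are orthogonal. We have thus obtained an assisted code with $M_0^t$ messages and length $nt^2+O(t)$. Its compositions tend to $P$, and its rate tends to $H(P)-\bar\kappa/n$.
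\end{IEEEproof}

\section{Representations of the Powers of an Odd Cycle}

In this section $q>1300$ is odd, and we set
\begin{equation*}
n=\lfloor q/1300\rfloor,\qquad\varepsilon=\pi/q,\qquad\text{so that }n\varepsilon\leq1/400.
\end{equation*}

\begin{theorem}
\label{th:representation}
Uniformly in $P$, we have $\kappa(C_q^n,P^n)\leq n\log2+O(q^{-1/4}\log^{3/2}q)$.
\end{theorem}

We start from states which cost exactly $n\log2$ but are only approximately orthogonal. We then cancel their overlaps by adding small components in auxiliary spaces.

\subsection{A Fermionic Representation}

Consider the Euclidean space $\mathcal V=\mathbb R^{n+1}\otimes(\mathbb R^2)^{\otimes n}$. We denote its standard basis by $e_{s,A}$. Here $s\in\{0,\ldots,n\}$ is called the \emph{sector}, and $A\subseteq\{1,\ldots,n\}$ lists the factors $\mathbb R^2$ that hold the second basis vector. For $1\leq j\leq n$, let $r_j(\theta)$ rotate the $j$-th factor by the angle $\theta$ in every sector except sector $j$, on which it is the identity. These maps commute. Since $q+1$ is even,
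\begin{equation}
r_j(\pi+\varepsilon)^q=r_j((q+1)\pi)=\one.
\label{eq:period}
\end{equation}

As in Tsirelson's construction \cite{tsirelson}, we turn vectors into observables. Let $\mathcal A$ be the complex Clifford algebra of $\mathcal V$. It is generated by self-adjoint elements $\gamma(v)$, linear in $v$, with
\begin{equation*}
\gamma(v)\gamma(v')+\gamma(v')\gamma(v)=2\braket v{v'}.
\end{equation*}
Every orthogonal map of $\mathcal V$ induces an automorphism of $\mathcal A$. By \eqref{eq:period}, the maps $\prod_jr_j(\pi+\varepsilon)^{x_j}$ induce an action $\tau^{\bx}$ of the group $\Z_q^n$. Let $\mathcal H$ be $\mathcal A$ with the inner product given by its normalized trace, and let $\mathcal A$ act on it by left multiplication. On $\mathcal H$, the map $\tau^{\bx}$ is a unitary $T^{\bx}$, and $T^{\bx}aT^{-\bx}=\tau^{\bx}(a)$ for $a\in\mathcal A$.

We single out the basis vectors
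\begin{equation*}
w=e_{0,\emptyset},\qquad v_i=e_{0,\{i\}},\qquad v_i'=e_{i,\emptyset}\qquad(1\leq i\leq n),
\end{equation*}
and define
\begin{equation}
O_i=\ii\,\gamma(v_i)\gamma(v_i'),\qquad\Pi=\prod_{i=1}^n\frac{\one+O_i}2.
\end{equation}
The $O_i$ are commuting self-adjoint involutions, and their nonempty products have trace zero. So $\Pi$ projects onto a subspace $\mathcal K$ with $\dim\mathcal K=2^{-n}\dim\mathcal H$. We associate with the word $\bx$ the isometry $T^{\bx}\Pi$ from $\mathcal K$ into $\mathcal H$. The overlap between $\bx$ and $\bx+\bz$ is then the operator on $\mathcal K$
\begin{equation}
\Lambda(\bz)=\Pi T^{\bz}\Pi,\qquad\Lambda(-\bz)=\Lambda(\bz)^\dagger.
\end{equation}

The half turn $r_j(\pi)$ is $\one$ on sector $j$ and $-\one$ on the other sectors. It therefore changes the sign of $O_j$ and fixes every other $O_i$. Adjacent words would thus be exactly orthogonal, were it not for the additional angle $\varepsilon$. Under $r_i(\varepsilon)$, the vector $v_i$ tilts towards $\pm w$, and $w$ is the same for all $i$. This makes the leading errors anticommute, and it produces the factor $n^{-1/2}$ in the following estimate.

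\begin{lemma}
\label{lem:overlap}
For $1\leq k\leq n$ and complex numbers $|c_{\bz}|\leq1$,
\begin{equation*}
\Big\|\sum_{\bz\in\{0,\pm1\}^n,\;|\bz|=k}c_{\bz}\Lambda(\bz)\Big\|\leq\frac{11\cdot32^{-k}}{\sqrt n}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
The estimate is derived in Appendix \ref{app:overlap}.
\end{IEEEproof}

\subsection{Auxiliary Vectors with Prescribed Overlaps}

We next reproduce the overlaps of weight $k$, with either sign, in a space whose dimension is not much larger than $2^k\dim\mathcal H$. At first we work on $\Z^n$ rather than $\Z_q^n$.

We need an almost $k$-wise independent sample space (cf.\ \cite{naor}). Let $L_k=\lceil9\cdot2^kk\log(2n)\rceil$. There is a list of $L_k$ vectors $\bm p\in\{0,1\}^n$ in which, on any $k$ coordinates, every pattern has frequency at least $2^{-k-1}$. Indeed, there are at most $(2n)^k$ conditions, and by Chernoff's bound a random list violates each of them with probability at most $\exp(-L_k2^{-k}/8)<(2n)^{-k}$.

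Let $\Omega_k$ be the list of the $2^nL_k$ vectors $\bm\omega=\bm p+2\bm u$, with $\bm p$ in the above list and $\bm u\in\{0,1\}^n$. We write $\mathbb E$ for the average over $\Omega_k$. For $|\bz|=k$, let $\beta_{\bz}(\bm\omega)$ be $2^{-k}$ divided by the frequency of the pattern that $\bm p$ shows on the support of $\bz$. Then $0<\beta_{\bz}\leq2$. For every $\bz'\in\{0,\pm1\}^n$ we have
\begin{equation}
\mathbb E\big[\ii^{\bm\omega\cdot\bz'}\big]=1_{\{\bz'=0\}},\qquad
\mathbb E\big[\beta_{\bz}(\bm\omega)\,\ii^{\bm\omega\cdot(\bz'-\bz)}\big]=1_{\{\bz'=\bz\}}.
\label{eq:dual}
\end{equation}
The first identity follows by averaging over $\bm u$. In the second, the average over $\bm u$ vanishes unless $\bz$ and $\bz'$ have the same support. In that case the phase is $(-1)^{\bm p\cdot(\bz'-\bz)/2}$, and the weight $\beta_{\bz}$ makes $\bm p$ uniform on that support.

Now put
\begin{equation*}
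\Gamma_k(\bm\omega)=\sum_{|\bz|=k}\beta_{\bz}(\bm\omega)\,\ii^{-\bm\omega\cdot\bz}\Lambda(\bz),\qquad\delta_k=\frac{22\cdot32^{-k}}{\sqrt n}.
\end{equation*}
The operator $\Gamma_k(\bm\omega)$ is self-adjoint, and by Lemma \ref{lem:overlap} its norm is at most $\delta_k$. For $\by\in\Z^n$ we can therefore define maps from $\mathcal K$ into $\mathcal K\otimes\mathbb C^{\Omega_k}$ by
\begin{equation*}
W_k^\pm(\by)=|\Omega_k|^{-1/2}\sum_{\bm\omega\in\Omega_k}\ii^{\bm\omega\cdot\by}\big(\delta_k\one\pm\Gamma_k(\bm\omega)\big)^{1/2}\otimes\ket{\bm\omega}.
\end{equation*}
Their target space has dimension $L_k\dim\mathcal H$. By \eqref{eq:dual}, for $\bz\in\{0,\pm1\}^n$,
\begin{equation}
W_k^\pm(\by)^\dagger\,W_k^\pm(\by+\bz)=
\begin{cases}
\delta_k\one&\text{if }\bz=0,\\
\pm\Lambda(\bz)&\text{if }|\bz|=k,\\
0&\text{otherwise}.
\end{cases}
\label{eq:W}
\end{equation}

\subsection{Exact Orthogonality}

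We now prove Theorem \ref{th:representation}. To carry the maps $W_k^\pm$ over to $\Z_q^n$, we use a few coordinate charts. Given $\bm a_1,\ldots,\bm a_J\in\Z_q^n$, let $\by_j(\bx)$ be the representative of $\bx-\bm a_j$ in $\{0,\ldots,q-1\}^n$. We say that $\bx$ is \emph{inside} chart $j$ if all coordinates of $\by_j(\bx)$ lie in $[1,q-2]$, and \emph{deep inside} it if they lie in $[2,q-3]$. If $\bx$ is inside chart $j$, then $\by_j(\bx+\bz)=\by_j(\bx)+\bz$ for all $\bz\in\{0,\pm1\}^n$. If it is deep inside, then all its neighbors are inside.

Call $\bx$ \emph{good} if it is deep inside some chart. For a uniformly random $\bm a_j$, a given word fails to be deep inside chart $j$ with probability at most $4n/q<e^{-5}$. With $J=\lceil\log q\rceil$, we can thus fix the charts so that the words which are not good have $P^n$-probability at most $q^{-5}$.

For a good word $\bx$, let $g_j(\bx)\in\{0,1\}$ indicate that it is inside chart $j$. Let $h_j(\bx)\in\{0,1\}$ indicate that $j$ is the first chart it is deep inside, so that $\sum_jh_j(\bx)=1$. Define a map from $\mathcal K$ into a direct sum of spaces by
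\begin{equation}
V_{\bx}=T^{\bx}\Pi\;\oplus\;\bigoplus_{j=1}^J\bigoplus_{k=1}^n\left[\frac{g_j(\bx)-h_j(\bx)}2\,W_k^+(\by_j(\bx))\;\oplus\;\frac{g_j(\bx)+h_j(\bx)}2\,W_k^-(\by_j(\bx))\right].
\label{eq:V}
\end{equation}
Let $\bx$ and $\bx'=\bx+\bz$ be adjacent good words, and abbreviate $h=h_j(\bx)$, $h'=h_j(\bx')$. If both words are inside chart $j$, then by \eqref{eq:W} this chart contributes
\begin{equation*}
\frac{(1-h)(1-h')-(1+h)(1+h')}4\,\Lambda(\bz)=-\frac{h+h'}2\,\Lambda(\bz)
\end{equation*}
to $V_{\bx}^\dagger V_{\bx'}$. Otherwise it contributes zero, and $h=h'=0$, so the same formula holds. Summing over the charts,
\begin{equation}
V_{\bx}^\dagger V_{\bx'}=\Lambda(\bz)-\Lambda(\bz)=0.
\end{equation}
The states $S_{\bx}=V_{\bx}V_{\bx}^\dagger/\Tr(V_{\bx}V_{\bx}^\dagger)$ of adjacent good words are therefore exactly orthogonal.

It remains to dominate these states. Index the components of \eqref{eq:V} by $\alpha$. Let $D_\alpha$ be the dimension of the target space of component $\alpha$, and let $\mu_\alpha$ be the bound $1$ or $\sqrt{\delta_k}$ on its norm. For any positive weights $p_\alpha$ with sum one, the Cauchy--Schwarz inequality gives
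\begin{equation*}
V_{\bx}V_{\bx}^\dagger\leq\bigoplus_\alpha\frac{\mu_\alpha^2}{p_\alpha}\,\one_{D_\alpha}.
\end{equation*}
With $p_\alpha$ proportional to $\mu_\alpha\sqrt{D_\alpha}$, the right hand side has trace $(\sum_\alpha\mu_\alpha\sqrt{D_\alpha})^2$. Let $F_0$ be its normalization. Since $\Tr(V_{\bx}V_{\bx}^\dagger)\geq\dim\mathcal K$, we obtain $S_{\bx}\leq\lambda F_0$ with
\begin{equation}
\lambda=2^n\Big(1+2J\sum_{k=1}^n\sqrt{\delta_kL_k}\Big)^2.
\label{eq:lambda}
\end{equation}
Now $\delta_kL_k\leq220\,k\,16^{-k}n^{-1/2}\log(2n)$ and $\sum_k\sqrt k\,4^{-k}<0.4$. Hence
\begin{equation*}
\log\lambda\leq n\log2+24\,J\,n^{-1/4}\sqrt{\log(2n)}.
\end{equation*}

Finally, add a summand of dimension $q^n$, and give each word that is not good its own basis state in this summand. Let $F=(1-1/q)F_0\oplus q^{-n-1}\one$. Then \eqref{eq:rep} holds with $\lambda_{\bx}=\lambda/(1-1/q)$ for the good words and $\lambda_{\bx}=q^{n+1}$ for the others. Consequently,
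\begin{equation*}
\kappa(C_q^n,P^n)\leq\log\lambda+\frac2q+q^{-5}(n+1)\log q\leq n\log2+O(q^{-1/4}\log^{3/2}q),
\end{equation*}
which proves Theorem \ref{th:representation}.

\begin{remark}
A solution of \eqref{eq:rep} can be pulled back along a graph homomorphism. The bound \eqref{eq:main} therefore holds, for every composition, for each non-complete graph that admits a homomorphism to $C_q$.
\end{remark}

\appendices

\section{Proof of Lemma \ref{lem:coloring}}
\label{app:coloring}

Quantum rejection sampling \cite{jrs} gives a coloring which fails with a small probability. We remove the failure by passing it along an infinite chain, in a way reminiscent of perfect embezzlement \cite{clp}.

Let $K=\lceil\lambda\log(2N^3)\rceil$. For $1\leq c\leq K$, define
\begin{equation*}
\rho_x^c=\Big(F-\frac{S_x}\lambda\Big)^{\otimes(c-1)}\otimes\frac{S_x}\lambda\otimes F^{\otimes(K-c)},\qquad R_x=\Big(F-\frac{S_x}\lambda\Big)^{\otimes K}.
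\end{equation*}
These operators are positive, and $\rho_x^c\rho_{x'}^c=0$ for adjacent vertices. Moreover,
\begin{equation}
\sum_c\rho_x^c+R_x=F^{\otimes K},\qquad\Tr R_x\leq e^{-K/\lambda}\leq\frac1{2N^3}.
\label{eq:rejection}
\end{equation}

Identify the vertices with $\Z_N$, and let $\ket{\zeta_x}=\sum_{a=1}^{N-1}e^{2\pi\ii ax/N}\ket a\in\mathbb C^N$. These vectors are orthogonal to $\ket0$, and $\braket{\zeta_x}{\zeta_{x'}}=-1$ for $x\neq x'$. For either fixed sign, the vectors $\ket{\zeta_x^\pm}=\ket0\pm\ket{\zeta_x}$ are therefore pairwise orthogonal.

A \emph{cell} is the space of $F^{\otimes K}$ tensored with $\mathbb C^N$. On a cell, define
\begin{equation*}
\alpha=F^{\otimes K}\otimes\proj0,\qquad Z_x=R_x\otimes\proj{\zeta_x},\qquad Z=N\sum_xR_x\otimes(\one-\proj0).
\end{equation*}
Then $\alpha$ is a state, $0\leq Z_x\leq Z$, and $\Tr Z\leq1/2$. For $c\leq K$ let $\alpha_x^c=\rho_x^c\otimes\proj0$. Let $\alpha_x^{K+1}$ and $\alpha_x^{K+2}$ be the two operators $\frac12R_x\otimes\proj{\zeta_x^\pm}$. By \eqref{eq:rejection},
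\begin{equation}
\sum_{c=1}^{K+2}\alpha_x^c=\alpha+Z_x,\qquad\alpha_x^c\alpha_{x'}^c=0\quad\text{for adjacent }x,x'.
\label{eq:cell}
\end{equation}
This would be a coloring, except that the surplus $Z_x$ depends on $x$.

To absorb the surplus, take a sequence of cells. Put $B_x^{(0)}=1$ and
\begin{equation}
B_x^{(j+1)}=Z^{\otimes(j+1)}-B_x^{(j)}\otimes Z_x.
\label{eq:recursion}
\end{equation}
By induction, $0\leq B_x^{(j)}\leq Z^{\otimes j}$. On the infinite tensor product of the cell algebras, consider the positive functionals
\begin{equation*}
\varphi_x^{j,c}=B_x^{(j)}\otimes\alpha_x^c\otimes\alpha^{\otimes\infty},\qquad j\geq0,\quad1\leq c\leq K+2.
\end{equation*}
By \eqref{eq:cell} and \eqref{eq:recursion},
\begin{equation*}
\sum_c\varphi_x^{j,c}=B_x^{(j)}\otimes\alpha^{\otimes\infty}+\big(Z^{\otimes(j+1)}-B_x^{(j+1)}\big)\otimes\alpha^{\otimes\infty}.
\end{equation*}
The sum over $j$ converges in norm, since $\Tr Z\leq1/2$. It telescopes to $\sum_{j\geq0}Z^{\otimes j}\otimes\alpha^{\otimes\infty}$, which does not depend on $x$.

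Give $\varphi_x^{j,c}$ the color $(j\bmod2,c)$, and add up the functionals of each color. Let $x$ and $x'$ be adjacent. By \eqref{eq:cell}, a projection in cell $j+1$ separates $\varphi_x^{j,c}$ from $\varphi_{x'}^{j,c}$. If $j'\geq j+2$, then in cell $j+2$ the functional $\varphi_x^{j,c}$ is supported on $\one\otimes\proj0$, while $\varphi_{x'}^{j',c}$ is supported on its complement. The case $j\geq j'+2$ is symmetric. The support of a sum is the join of the supports, so the functionals of $x$ and $x'$ of a given color are orthogonal. After normalization we have an assisted coloring with $2(K+2)\leq2\lambda\log(2N^3)+6$ colors.

\section{Proof of Lemma \ref{lem:overlap}}
\label{app:overlap}

We express each overlap through a small element of $\mathcal A$, split that element into six parts, and group the parts into nearly anticommuting families. By \emph{generators} we mean the elements $\gamma(e_{s,A})$, and by \emph{monomials} the products of distinct generators.

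Let $\bz$ have support $I$, with $|I|=k$. Write $\sigma_j$ for the automorphism induced by $r_j(\pi)$. Write $\rho^{\bz}$ for the one induced by $r^{\bz}=\prod_jr_j(z_j\varepsilon)$. Then
\begin{equation*}
\tau^{\bz}=\rho^{\bz}\prod_{j\in I}\sigma_j,\qquad\tau^{\bz}(O_i)=-\rho^{\bz}(O_i)\quad(i\in I).
\end{equation*}
On a monomial of even degree, $\sigma_j$ is multiplication by $(-1)^l$, where $l$ is the number of its generators in sector $j$. For each basis vector $e$ we have $\braket e{r^{\bz}e}\geq\cos^k\varepsilon$, and hence
\begin{equation}
\|r^{\bz}e-e\|\leq\varepsilon\sqrt k.
\label{eq:move}
\end{equation}

Let $\Pi_I=\prod_{i\in I}(\one+O_i)/2$ and $E_{\bz}=\Pi_I\,\tau^{\bz}(\Pi_I)$. Then
\begin{equation}
\Lambda(\bz)=\Pi E_{\bz}T^{\bz}\Pi.
\label{eq:local}
\end{equation}
The element $E_{\bz}$ is a combination of monomials of even degree at most $4k$. They involve only the generators
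\begin{equation}
\gamma(e_{s,A}),\qquad s\in I\cup\{0\},\quad A\subseteq I\setminus\{s\}.
\label{eq:generators}
\end{equation}

\emph{The norm of $E_{\bz}$.} We claim that
\begin{equation}
\|E_{\bz}\|\leq\eta:=(2\varepsilon\sqrt k)^k.
\label{eq:eta}
\end{equation}
For $i\in I$, let $b_i=(\gamma(v_i)+\ii\gamma(v_i'))/2$. These elements anticommute and have square zero. They satisfy $b_i^\dagger b_i=(\one+O_i)/2$ and $b_ib_i^\dagger=(\one-O_i)/2$. With $B=\prod_{i\in I}b_i$, we thus have $E_{\bz}=B^\dagger B\,\rho^{\bz}(B)\rho^{\bz}(B)^\dagger$, and so $\|E_{\bz}\|\leq\|B\rho^{\bz}(B)\|$.

Write $\rho^{\bz}(b_i)=b_i+a_i$. By \eqref{eq:move}, $\|a_i\|\leq\varepsilon\sqrt k$. For distinct $i,j\in I$, the anticommutator $a_ib_j+b_ja_i$ is the scalar $\frac12\braket{v_j}{r^{\bz}v_i}$. Its modulus is at most $\varepsilon^2$, because $v_i$ and $v_j$ differ in two tensor factors.

Expand $B\prod_i(b_i+a_i)$ into $2^k$ terms. In a given term, move the leftmost factor $b_j$ to the left until it meets $B$, which annihilates it. What remains is a sum of at most $k$ terms, in each of which $b_j$ and one $a_i$ have been replaced by their anticommutator. Repeating this, we find that a term with $l$ factors of type $b$ vanishes if $2l>k$. Otherwise its norm is at most
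\begin{equation*}
(k\varepsilon^2)^l(\varepsilon\sqrt k)^{k-2l}=(\varepsilon\sqrt k)^k.
\end{equation*}
This proves \eqref{eq:eta}.

\emph{Splitting $E_{\bz}$.} For $i\in I$, write $E_{\bz}=\sum_{h=0}^5E_{\bz,i}^h$ by sorting the monomials as follows.
\begin{itemize}
\item Type $0$: those without $\gamma(w)$ that contain both or neither of $\gamma(v_i)$, $\gamma(v_i')$.
\item Type $1$: those that contain $\gamma(w)$.
\item Types $2$ to $5$: those without $\gamma(w)$ that contain exactly one of $\gamma(v_i)$, $\gamma(v_i')$. They are sorted by which of the two they contain, and by their sign under $\sigma_i$.
\end{itemize}
Each part is a signed average of images of $E_{\bz}$ under automorphisms that change signs of generators. Its norm is therefore at most $\eta$. If $k=1$, the only generators in \eqref{eq:generators} are $\gamma(w),\gamma(v_i),\gamma(v_i')$. Since the monomials are even, types $2$ to $5$ are then absent.

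The part $E=E_{\bz,i}^0$ commutes with $O_i$. Since $\Pi O_i=\Pi$ and $\tau^{\bz}(O_i)T^{\bz}\Pi=T^{\bz}\Pi$, we get
\begin{equation}
\|\Pi ET^{\bz}\Pi\|=\Big\|\Pi E\,\frac{O_i-\rho^{\bz}(O_i)}2\,T^{\bz}\Pi\Big\|\leq\varepsilon\sqrt k\,\eta.
\label{eq:type0}
\end{equation}

\emph{Approximate anticommutation.} Fix $h\geq1$. Consider two pairs $(\bz,i)$ and $(\bz',i')$, with supports $I$ and $I'$ of size $k$. If $h=1$, we call them \emph{compatible} when $I\cap I'=\emptyset$. If $h\geq2$, we call them compatible when $i=i'$ and $I\cap I'=\{i\}$. Let $E=E_{\bz,i}^h$ and $E'=E_{\bz',i'}^h$ belong to compatible pairs.

By \eqref{eq:generators}, a monomial of $E$ and a monomial of $E'$ have exactly one generator in common. This generator is $\gamma(w)$ if $h=1$. If $h\geq2$, it is the one of $\gamma(v_i),\gamma(v_i')$ that the type prescribes. Even monomials with exactly one common generator anticommute, and so
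\begin{equation}
EE'^\dagger+E'^\dagger E=0.
\label{eq:anti}
\end{equation}

Next, $\sigma_j(E)=E$ for $j\notin I$, and $\sigma_j(E')=E'$ for $j\notin I'$. When $h\geq2$, $\sigma_i$ multiplies $E$ and $E'$ by the same sign. In all cases, therefore,
\begin{equation}
\tau^{\bz'}(E)\,\tau^{\bz}(E'^\dagger)=\rho^{\bz'}(E)\,\rho^{\bz}(E'^\dagger).
\label{eq:signs}
\end{equation}
The image of $E$ under the automorphism induced by $r_j(\theta)$ is a trigonometric polynomial in $\theta$ of degree at most $4k$, with norm at most $\eta$. By Bernstein's inequality, its derivative has norm at most $4k\eta$. Since $\rho^{\bz'}$ consists of $k$ rotations by $\pm\varepsilon$,
\begin{equation}
\|\rho^{\bz'}(E)-E\|\leq4k^2\varepsilon\eta.
\label{eq:bernstein}
\end{equation}
The same bound holds for $\rho^{\bz}(E')-E'$. Put $Y=ET^{\bz}$ and $Y'=E'T^{\bz'}$. A direct computation gives
\begin{equation*}
YY'^\dagger+Y'^\dagger Y=T^{-\bz'}\big[\tau^{\bz'}(E)\,\tau^{\bz}(E'^\dagger)+E'^\dagger E\big]T^{\bz}.
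\end{equation*}
From \eqref{eq:anti}, \eqref{eq:signs} and \eqref{eq:bernstein} we conclude that
\begin{equation}
\|YY'^\dagger+Y'^\dagger Y\|\leq8k^2\varepsilon\eta^2.
\label{eq:almost}
\end{equation}

\emph{Summation.} Let $m=\lfloor n/k\rfloor\geq n/(2k)$. There are $m$ pairwise compatible pairs $(\bz_l,i_l)$. For $h=1$ we take disjoint supports. For $h\geq2$, where we may assume $k\geq2$, we take supports which share one point and are otherwise disjoint. For any such family, let
\begin{equation*}
X=\frac1m\sum_{l=1}^mc_{\bz_l}E^h_{\bz_l,i_l}T^{\bz_l}.
\end{equation*}
By \eqref{eq:almost} and $n\varepsilon\leq1/400$,
\begin{equation*}
\|X\|^2\leq\|XX^\dagger+X^\dagger X\|\leq\Big(\frac2m+8k^2\varepsilon\Big)\eta^2\leq\frac{4.02\,k^2}n\,\eta^2.
\end{equation*}
Apply a uniformly random signed permutation of the coordinates to the family. It remains pairwise compatible, and each of its members becomes uniformly distributed over the pairs $(\bz,i)$ with $|\bz|=k$ and $z_i\neq0$. Hence the average of $c_{\bz}E_{\bz,i}^hT^{\bz}$ over all these pairs has norm at most $2.01\,k\eta/\sqrt n$.

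We add the five types $h\geq1$ and use \eqref{eq:local} and \eqref{eq:type0}. This gives
\begin{equation*}
\Big\|\sum_{|\bz|=k}c_{\bz}\Lambda(\bz)\Big\|\leq2^k\binom nk\eta\Big(\frac{10.05\,k}{\sqrt n}+\varepsilon\sqrt k\Big)\leq\frac{11}{\sqrt n}\,(4en\varepsilon)^k\,k^{1-k/2},
\end{equation*}
where we used $\binom nk\leq(en/k)^k$. Since $4en\varepsilon<1/32$ and $k^{1-k/2}\leq1$, the lemma follows.

\section{A Remark on Finite Dimensional Entanglement}

All the operators in Theorem \ref{th:representation} are finite dimensional. The infinite chain serves only to remove the failure $R_x$ in \eqref{eq:rejection}, and the sender knows whether this failure has occurred before she uses the channel.

Suppose then that, in the proof of Theorem \ref{th:coding}, the parties share only $t$ purifications of $F^{\otimes K}$. The sender performs her $t$ measurements in advance. She then announces whether they all succeeded, using one of two non-confusable letters. If they did, she transmits the codeword described in that proof. Otherwise she transmits the message in binary with the same two letters, which takes $O(t^2)$ channel uses. The receiver recovers the message with certainty in both cases, and no feedback is needed.

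The second case has probability at most $t/(2N^3)$, so the expected length is $nt^2+O(t)$ for every message. The rates of Theorem \ref{th:main} are therefore also achieved with finite dimensional entanglement and zero error, if the rate is measured by the expected length. Whether fixed-length codes can achieve them with finite dimensional entanglement, or with none, remains open.

\begin{thebibliography}{99}

\bibitem{lovasz} L.~Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, pp.~1--7, 1979.

\bibitem{dalai} M.~Dalai, ``Lower bounds on the probability of error for classical and classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~8027--8056, 2013.

\bibitem{dalai-winter} M.~Dalai and A.~Winter, ``Constant compositions in the sphere packing bound for classical-quantum channels,'' arXiv preprint, Sept.~2015.

\bibitem{marton} K.~Marton, ``On the Shannon capacity of probabilistic graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~57, pp.~183--195, 1993.

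\bibitem{baumert} L.~D. Baumert, R.~J. McEliece, E.~Rodemich, H.~C. Rumsey, R.~Stanley, and H.~Taylor, ``A combinatorial packing problem,'' in \emph{Computers in Algebra and Number Theory}, SIAM-AMS Proc., vol.~IV, pp.~97--108, 1971.

\bibitem{bohman} T.~Bohman, ``A limit theorem for the Shannon capacities of odd cycles I,'' \emph{Proc. Amer. Math. Soc.}, vol.~131, pp.~3559--3569, 2003.

\bibitem{bpz} P.~Buys, S.~Polak, and J.~Zuiddam, ``A group-theoretic approach to Shannon capacity of graphs and a limit theorem from lattice packings,'' arXiv:2506.14654.

\bibitem{itty} N.~Itty, C.~D. Rosin, C.~Carstensen, and D.~Reichman, ``Improved lower bounds for the Shannon capacity of odd cycles,'' arXiv:2607.21517.

\bibitem{bpz-lean} P.~Buys, S.~Polak, and J.~Zuiddam, ``Lean-verified lower bounds for the Shannon capacity of odd cycles,'' arXiv:2607.29681.

\bibitem{beigi} S.~Beigi, ``Entanglement-assisted zero-error capacity is upper-bounded by the Lov\'asz $\vartheta$ function,'' \emph{Phys. Rev. A}, vol.~82, 010303, 2010.

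\bibitem{dsw} R.~Duan, S.~Severini, and A.~Winter, ``Zero-error communication via quantum channels, noncommutative graphs, and a quantum Lov\'asz number,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~1164--1174, 2013.

\bibitem{clmw} T.~S. Cubitt, D.~Leung, W.~Matthews, and A.~Winter, ``Improving zero-error classical communication with entanglement,'' \emph{Phys. Rev. Lett.}, vol.~104, 230503, 2010.

\bibitem{lmmor} D.~Leung, L.~Man\v{c}inska, W.~Matthews, M.~Ozols, and A.~Roy, ``Entanglement can increase asymptotic rates of zero-error classical communication over classical channels,'' \emph{Commun. Math. Phys.}, vol.~311, pp.~97--111, 2012.

\bibitem{briet} J.~Bri\"et, H.~Buhrman, M.~Laurent, T.~Piovesan, and G.~Scarpa, ``Entanglement-assisted zero-error source-channel coding,'' arXiv:1308.4283.

\bibitem{smaller} ``Entanglement-assisted Shannon capacity can be smaller than the Lov\'asz theta function,'' arXiv:2612.15316.

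\bibitem{chtw} R.~Cleve, P.~H{\o}yer, B.~Toner, and J.~Watrous, ``Consequences and limits of nonlocal strategies,'' in \emph{Proc. IEEE Conf. Computational Complexity}, pp.~236--249, 2004.

\bibitem{datta} N.~Datta, ``Min- and max-relative entropies and a new entanglement monotone,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~2816--2826, 2009.

\bibitem{tsirelson} B.~S. Tsirelson, ``Quantum analogues of the Bell inequalities. The case of two spatially separated domains,'' \emph{J. Soviet Math.}, vol.~36, pp.~557--570, 1987.

\bibitem{naor} J.~Naor and M.~Naor, ``Small-bias probability spaces: efficient constructions and applications,'' \emph{SIAM J. Comput.}, vol.~22, pp.~838--856, 1993.

\bibitem{jrs} R.~Jain, J.~Radhakrishnan, and P.~Sen, ``Prior entanglement, message compression and privacy in quantum communication,'' in \emph{Proc. IEEE Conf. Computational Complexity}, pp.~285--296, 2005.

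\bibitem{clp} R.~Cleve, L.~Liu, and V.~I. Paulsen, ``Perfect embezzlement of entanglement,'' \emph{J. Math. Phys.}, vol.~58, 012204, 2017.

\end{thebibliography}

\end{document}
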